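# Recursion versus Iteration: a Decision Procedure, and a Barrier for Rewriting Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rewriting Induction (RI) proves programs equivalent, provided it is given suitable lemmas and a suitable well-founded ordering. A recurring task is to compare a loop with a recursive program that consumes the same input from the other end. We show that this problem is decidable when both programs update their variables by polynomials, for any number of variables and any degree. One can even compute a bound such that agreement on all inputs shorter than the bound implies agreement on all inputs.

We also show that better orderings cannot make RI complete over a given signature. The textbook theorem that rotating a list by its length returns the list has no proof in Bounded RI, for any lemmas and any ordering. It has one as soon as append is added to the signature.

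## 1. Introduction

Rewriting Induction goes back to Reddy [13]. Hagens and Kop [7] develop it into a verification method for Logically Constrained Simply-typed Term Rewriting Systems (LCSTRSs). Their calculus, Bounded RI, greatly weakens the requirements on the induction ordering. Their running example compares a recursive program with a loop, and their proofs rely on lemmas supplied by the user.

**Why is the direction of traversal a problem?** A loop over a list updates its accumulators from the first element to the last. A structural recursion computes its result from the last element to the first. The two runs therefore cannot be compared step by step. Sufficient conditions for equivalence are known, such as the duality theorems for folds [3], and there are templates for finding RI lemmas [8].

Complete methods exist for polynomial programs that run in the *same* direction. There, Hilbert's basis theorem yields a finite inductive invariant [1, 12, 14]. That method does not apply to opposite directions, and a polynomial program cannot in general be reversed (Example 2.1).

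**Goals.** We address two questions suggested by the future work section of [7].

- *Can the comparison of recursion and iteration be fully automated?* We give a decision procedure for polynomial programs over lists and over integer intervals.
- *Would still weaker ordering requirements let RI prove everything, given the right lemmas?* We show that they would not.

**Earlier work.** Our decision procedure builds on the Hilbert method above. It also uses three known ideas:

- the shifts of a polynomial recursive sequence satisfy a rational recurrence [5];
- polynomial automata are effectively closed under derivatives on both sides [4];
- a subalgebra of a finitely generated domain becomes finitely generated after inverting one element [6].

The difficulty is that the denominators of such recurrences may vanish at lengths that we cannot locate. Our proof avoids having to locate them.

Unprovability results are known for explicit induction [2] and for clause set cycles [9]. Those calculi have fixed induction schemes. Bounded RI may use *any* well-founded ordering, computable or not, and several of its side conditions are semantic. Hence neither those results nor a counting argument in the style of Gödel applies. To our knowledge, both of our theorems are new.

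**Paper setup and contributions.** Section 2 fixes notation.

- Section 3 states the decision theorem (Theorem 3.1) and explains it by example.
- Section 4 proves it.
- Section 5 proves the barrier (Theorem 5.1). The proof covers every induction argument in which each instance follows in boundedly many equational steps from smaller instances of finitely many lemmas.

**Remark 1.1 (Scope).** Theorem 3.1 does not allow tests on the data or the accumulators, and it comes with no complexity bound. The procedure cancels a nonzero factor, so it does not directly output an RI derivation. Theorem 5.1 concerns hypotheses that are equations with theory constraints, as in [7], and not arbitrary formulas.

## 2. Preliminaries

### 2.1. Polynomial programs

Let $K=\mathbb Q(p_1,\dots,p_s)$, where the $p_i$ are parameters shared by the programs. A *letter* is a tuple of $e\ge0$ values. An *input* is a pair $(n,v)$, where $v$ is a word of letters and $n$ is the index of its first letter.

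A *left program* consists of polynomial maps $a,F,\alpha$ over $K$. It computes
$$x(n,\varepsilon)=a(n),\qquad x(n,vd)=F(x(n,v),d),\qquad L(n,v)=\alpha(x(n,v)).$$
A *right program* consists of polynomial maps $b,G,\beta$ over $K$. It computes
$$y(n,\varepsilon)=b(n),\qquad y(n,dv)=G(y(n+1,v),d),\qquad R(n,v)=\beta(y(n,v)).$$
The states $x$ and $y$ are tuples of *registers*, and $\alpha,\beta$ return a single value. Either program can keep the current index in a register. We assume that register $y_0$ of the right program does so: $b_0=n$ and $G_0=y_0-1$.

As an LCSTRS, a left program is a tail-recursive function on lists. A right program is a family of mutually, structurally recursive functions. For $e=0$ an input is just an interval of integers, and the two kinds of program process it upwards and downwards.

For each length $k$, the result of a program is a polynomial in $n$ and the entries of $k$ indeterminate letters. Two programs *agree at length $k$* if these polynomials coincide. For integer programs, this means that they return the same result on all integer inputs of that length. They are *equivalent* if they agree at every length.

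**Example 2.1.** Take the right program with update $y\mapsto(dy)^2$ and initial value $1$. On words of length $k$, its result has degree $2^k$ in the last letter. In a left program, the degree in the last letter is bounded independently of $k$. So no left program is equivalent to this one.

### 2.2. Rewriting induction prerequisites

This subsection is needed only for Section 5. We follow [7], and assume that the type of every variable contains a ground term.

An *equation* $s\approx t\ [\varphi]$ consists of two terms of the same type and a constraint over variables of theory sorts. A substitution *respects* it if it instantiates all its variables and maps those of $\varphi$ to values satisfying $\varphi$. The equation is an *inductive theorem* if its sides are convertible under every ground substitution that respects it.

A *bounding pair* $(\succ,\succeq)$ consists of a well-founded order and a compatible quasi-order on ground terms, where $\succeq$ contains the rewrite and subterm relations. Its extension $(\succ_{mul},\succeq_{mul})$ to two-element multisets is again well-founded and compatible.

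An *equation context* is an equation together with two *bounds* $\varsigma,\tau$. Each bound is a term or a top element $\bullet$. A derivation starts from the goal with bounds $\bullet$, applies the rules of [7, Figure 1], and ends when no contexts remain. We use two facts from [7, Sections 4.1 and 4.3]. Let $\gamma$ be a ground substitution respecting a context in the derivation whose equation is $s\approx t\ [\varphi]$.

- **(B1)** We have $\varsigma\gamma\succeq s\gamma$ and $\tau\gamma\succeq t\gamma$.
- **(B2)** If (Hypothesis) or ($\mathcal H$-Delete) applies a hypothesis $\ell\approx r$ to this context under a substitution $\delta$, then $\{\varsigma\gamma,\tau\gamma\}\succ_{mul}\{\ell\delta\gamma,r\delta\gamma\}$.

## 3. Deciding recursion versus iteration

**Theorem 3.1.** From $F,\alpha,G,\beta$ one can compute a number $B$ with the following property. For all initial values $a,b$, if the left program $(a,F,\alpha)$ and the right program $(b,G,\beta)$ agree at all lengths below $B$, then they are equivalent.

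In particular, equivalence of a left program and a right program is decidable.

The bound does not depend on the initial values. By treating them as unknowns and comparing coefficients at lengths below $B$, we can therefore also compute polynomial equations describing exactly which initial values make the programs equivalent.

**Remark 3.2 (Function parameters).** The theorem also applies when registers hold terms built with arbitrary function parameters, as in the running example of [7], whose leaves are polynomials in the index and the letter. We use the usual encoding of words [14].

Write a term in prefix notation as $w_1\cdots w_k$. Represent each function symbol by a fresh parameter, and a leaf $P$ by $q+P$ with $q$ fresh. For another fresh parameter $p$, store the pair $(\sum_i w_ip^{i-1},\,p^k)$. Concatenation is a polynomial operation on these pairs, and the first component determines the word. So we can decide whether the two programs always build the same term.

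### 3.1. Explanation by example

We do not look for an invariant relating the states of the two programs. Instead, we find a recurrence for the *results* of the right program and transfer it to the left program.

**Example 3.3.** Let both programs ignore the index, start in $(1,0)$, update by $(x_1,x_2)\mapsto(dx_1+x_2,\ x_1)$, and return the first register. They compute the numerator of a continued fraction from opposite ends. The second register of the right program on $v$ equals $R(0v)$, so
$$R(c_1c_2v)=(c_1c_2+1)\,R(v)+c_1\,R(0v).$$
Now replace $R$ by $L$. The difference of the two sides is again a left program in $v$: it runs three copies of $L$ from different initial states. The one-directional method shows that this difference vanishes. Both programs thus satisfy the same recurrence, and agreement at lengths $0$ and $1$ extends to all lengths.

In general, the registers cannot be recovered from the results by polynomials.

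**Example 3.4.** Let a right program update by $(y_1,y_2)\mapsto(y_1y_2,\ y_2+1)$ and return $y_1$. Write $h_i$ for its result after $i$ further letters. Then
$$h_0\,h_2=h_1(h_1+h_0).$$
This determines $h_2$ only when $h_0\ne0$. If $y_2$ starts at a negative integer, then $h_0$ is zero from some length on, and a different recurrence is needed.

We may replace $y_2$ in Example 3.4 by any linear recurrence sequence. Deciding whether the denominator ever vanishes then becomes the Skolem problem, whose decidability is a long-standing question.

We avoid this problem by preparing finitely many recurrences, one family for each way in which denominators can vanish. We then show that, just before any sufficiently large length, one family has been valid for long enough to be transferred. We never need to know which one.

## 4. Proofs

### 4.1. Runs of zeros

Let $\Phi(x,d)$ be a polynomial update. Call an ideal $I\subseteq K[x]$ *stable* if, for every $f\in I$, all coefficients of $f(\Phi(x,d))$, viewed as a polynomial in $d$, lie in $I$. Sums and radicals of stable ideals are stable.

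Write $\Phi^i$ for the $i$-fold iterate of $\Phi$ with fresh indeterminate letters. For $f\in K[x]$, let $I_g(f)$ be the ideal generated by the coefficients of $f\circ\Phi^i$ for $0\le i<g$. The next lemma is the Hilbert method of [1, 12].

**Lemma 4.1.** One can compute $g\ge1$ with $I_g(f)=I_{g+1}(f)$, and this ideal is stable.

Moreover, let $\xi_0$ be a state with polynomial entries, and let $\xi_{k+1}=\Phi(\xi_k,d_{k+1})$ with fresh indeterminates $d_{k+1}$. If $f(\xi_k)=0$ for $g$ consecutive values of $k$, then the same holds for the next value.

*Proof.* The chain of ideals stabilizes, and equality of ideals is decidable by Gröbner bases. Composing a generator of $I_g(f)$ with $\Phi$ gives coefficients in $I_{g+1}(f)=I_g(f)$. Hence this ideal is stable.

Suppose $f(\xi_{k+i})=0$ for all $i<g$. The later letters are independent of $\xi_k$, so all generators of $I_g(f)$ vanish at $\xi_k$. Then so do the coefficients of $f\circ\Phi^g$, which gives $f(\xi_{k+g})=0$. ∎

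We call $g$ the *gap* of $(\Phi,f)$. It does not depend on $\xi_0$.

### 4.2. Recurrences for the right program

For a word $u$, let $h_u\in K[y]$ be the result of the right program when it starts in state $y$ and processes $u$. Thus
$$h_u(y(n,v))=R(n-|u|,\,uv).$$
Let $S\subseteq K[y]$ be the $K$-algebra generated by $y_0$ and all $h_u$, where $u$ ranges over words of integer letters. For a finite set $U$ of such words, let $S_U$ be the algebra generated by $y_0$ and the $h_u$ with $u\in U$. We always assume $\varepsilon\in U$.

If $c$ is a word of $m$ indeterminate letters, then $h_c$ is a polynomial in $c$. By interpolation, its coefficients lie in $S$.

The algebra $S$ need not be finitely generated. The following variant of a result of Giral [6] is enough for us.

**Lemma 4.2.** Let $J\subsetneq K[y]$ be a radical ideal. There are a finite set $U$ and an element $t\in S_U\setminus J$ such that every $f\in S$ satisfies $t^\nu f\in S_U+J$ for some $\nu\ge1$.

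*Proof.* Write $J=\mathfrak p_1\cap\dots\cap\mathfrak p_r$ with each $\mathfrak p_i$ prime, and put $\mathfrak q_i=\mathfrak p_i\cap S$. Number them so that $\mathfrak q_1$ is minimal among the $\mathfrak q_i$. For each $\mathfrak q_i\ne\mathfrak q_1$, choose an element of $\mathfrak q_i\setminus\mathfrak q_1$, and let $t'$ be the product of these elements. Then $t'\notin\mathfrak q_1$ and $t'\mathfrak q_1\subseteq J$.

Put $A=S/\mathfrak q_1$ and $D=K[y]/\mathfrak p_1$, so that $A\subseteq D$. The fraction field of $A$ lies in a finitely generated field extension of $K$, so it is itself finitely generated. Choose $U$ such that $t'\in S_U$ and the image $A_0$ of $S_U$ has the same fraction field as $A$.

Generic freeness [15, Theorem 14.4] says that a finitely generated algebra over a Noetherian domain becomes a free module after inverting one nonzero element of that domain. So there is $t''\in S_U\setminus\mathfrak q_1$ such that $D[1/t'']$ is free over $A_0[1/t'']$. It is nonzero, hence faithfully flat.

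Write an element of $A$ as $a_1/a_2$ with $a_1,a_2\in A_0$. Then
$$a_1\in a_2D[1/t'']\cap A_0[1/t'']=a_2A_0[1/t''].$$
Therefore $A\subseteq A_0[1/t'']$.

So for each $f\in S$ there are $\nu\ge1$ and $f'\in S_U$ with $t''^\nu f-f'\in\mathfrak q_1$. Multiplying by $t'^\nu$ gives an element of $J$. Take $t=t't''$. It is not in $\mathfrak q_1$, and hence not in $J$. ∎

Let $t=T(y_0,(h_u)_{u\in U})$ for a polynomial $T$. An *$m$-recurrence for $(U,T)$ modulo $J$* consists of an exponent $\nu\ge 1$ and a polynomial $Q$ such that
$$t^\nu\,h_c-Q\bigl(c,\,y_0,\,(h_u)_{u\in U}\bigr)\in J[c],$$
where $c$ is a word of $m$ indeterminate letters.

For the pair given by Lemma 4.2, an $m$-recurrence exists for every $m$: apply the lemma to each coefficient of $h_c$ and take the largest exponent.

### 4.3. Computing the bound

A *plan* is a finite sequence of pairs $(U_j,T_j)$, for $0\le j<q$, satisfying the condition below. Let $t_j=T_j(y_0,(h_u)_{u\in U_j})$, and let $g_j$ be the gap of $(G,t_j)$. Define stable radical ideals by
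$$J_0=(0),\qquad J_{j+1}=\sqrt{J_j+I_{g_j}(t_j)}.$$
We require $J_q=(1)$. This condition is decidable.

A plan is *good* if each $(U_j,T_j)$ has $m$-recurrences modulo $J_j$ for all $m$. A good plan exists. Indeed, as long as $J_j\neq(1)$, choose $(U_j,T_j)$ by Lemma 4.2. Since $t_j\notin J_j$, the ideals increase strictly, so they reach $(1)$.

Given any plan, we try to compute numbers $B_q\le\dots\le B_0$. Put $B_q=0$. For $j=q-1,\dots,0$, do the following.

1. Let $\ell_j$ be the largest length of a word in $U_j$, and put $M_j=\max(B_{j+1},\ \ell_j+g_j)$.

2. For each $m$ with $\ell_j<m\le M_j$, search for an $m$-recurrence $(\nu,Q)$ for $(U_j,T_j)$ modulo $J_j$. Candidates can be checked, because radical membership is decidable.

3. For $H\in\{L,R\}$, write $H_u(n,v)=H(n-|u|,uv)$, and define
$$E^H_{j,m}=T_j\bigl(n,(H_u)_{u\in U_j}\bigr)^\nu\,H_c-Q\bigl(c,n,(H_u)_{u\in U_j}\bigr).$$
As a function of $v$, the expression $E^L_{j,m}$ is computed from left to right. We run one copy of $F$ for each prefix $u$ and one for $c$, and keep $n$ and $c$ in constant registers. Let $\gamma_{j,m}$ be the gap of this update and output. It does not depend on $a$.

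4. Put $B_j=M_j+\max_m\gamma_{j,m}$.

For a good plan, every search succeeds. We run this computation for all plans in parallel, and let $B=B_0$ for the first one that finishes. The argument below uses only the recurrences actually found, so that plan need not be good.

**Proposition 4.3.** Let $N\ge B_0$. If $L$ and $R$ agree at all lengths below $N$, then they agree at length $N$.

*Proof.* Let $P_k\subseteq K[y]$ be the ideal of polynomials that vanish at the state $y(n,d_1\cdots d_k)$, with $n$ and the $d_i$ indeterminate. It is prime. A stable ideal contained in $P_k$ is also contained in $P_{k+1}$.

*Choosing a family of recurrences.* We have $J_0\subseteq P_{N-B_0}$ and $J_q\not\subseteq P_{N-B_q}$. So for some $j$,
$$J_j\subseteq P_{N-B_j}\qquad\text{and}\qquad J_{j+1}\not\subseteq P_{N-B_{j+1}}.$$
Since $B_j\ge M_j\ge B_{j+1}$, stability gives
$$J_j\subseteq P_k\ \text{ for all }k\ge N-B_j,\qquad J_{j+1}\not\subseteq P_{N-M_j}.$$

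*Finding a nonzero denominator.* The ideal $P_{N-M_j}$ is prime and contains $J_j$ but not $J_{j+1}$. So it misses a generator of $I_{g_j}(t_j)$, that is, a coefficient of $t_j\circ G^i$ for some $i<g_j$. Hence $t_j\notin P_k$, where $k=N-M_j+i$.

Put $m=N-k$. Then $\ell_j<m\le M_j$, so an $m$-recurrence was found in step 2.

*Transferring the recurrence.* The expression $E^R_{j,m}$ vanishes on words $v$ of every length $k'\ge N-B_j$, because $J_j\subseteq P_{k'}$.

If $N-B_j\le k'<k$, then $E^L_{j,m}$ at length $k'$ involves $L$ only on words of length at most $m+k'<N$. There it equals $E^R_{j,m}$, so it vanishes too.

There are at least $B_j-M_j\ge\gamma_{j,m}$ such consecutive lengths $k'$. By Lemma 4.1, $E^L_{j,m}$ also vanishes at length $k$.

*Cancelling.* At length $k$ we have $L_u=R_u$ for all $u\in U_j$, since $|u|+k<N$. Subtracting $E^R_{j,m}=0$ from $E^L_{j,m}=0$ therefore gives
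$$t_j\bigl(y(n,v)\bigr)^\nu\,(L_c-R_c)=0.$$
This is an identity in a polynomial ring over $K$, and the first factor is nonzero. Thus $L_c=R_c$. As $c$ and $v$ are indeterminate words of total length $N$, the programs agree at length $N$. ∎

*Proof of Theorem 3.1.* The computation of $B$ uses only $F,\alpha,G,\beta$. Apply Proposition 4.3 by induction on $N$. Agreement at each of the finitely many lengths below $B$ is decided by expanding polynomials. ∎

## 5. The limits of Bounded RI

We now turn to the second goal. Take any theory over $\mathsf{int}$ and $\mathsf{bool}$. Add a sort $\mathsf{nat}$ with constructors $\mathsf z,\mathsf s$, a sort $\mathsf{list}$ of integer lists, and the following rules.
$$\begin{array}{ll}
\mathsf{len}\ \mathsf{nil}\to\mathsf z &
\mathsf{len}\ (\mathsf{cons}\ a\ x)\to\mathsf s\ (\mathsf{len}\ x)\\
\mathsf{snoc}\ a\ \mathsf{nil}\to\mathsf{cons}\ a\ \mathsf{nil} &
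\mathsf{snoc}\ a\ (\mathsf{cons}\ b\ x)\to\mathsf{cons}\ b\ (\mathsf{snoc}\ a\ x)\\
\mathsf{rot}\ \mathsf z\ x\to x &
\mathsf{rot}\ (\mathsf s\ n)\ \mathsf{nil}\to\mathsf{nil}\\
& \mathsf{rot}\ (\mathsf s\ n)\ (\mathsf{cons}\ a\ x)\to\mathsf{rot}\ n\ (\mathsf{snoc}\ a\ x)
\end{array}$$
The system is terminating, confluent and quasi-reductive. We write $\delta{\downarrow}$ for the normal form of a ground substitution $\delta$. The following inductive theorem is a standard benchmark [10]:
$$\mathsf{rot}\ (\mathsf{len}\ x)\ x\approx x.\tag{$\star$}$$

**Theorem 5.1.** For no bounding pair does Bounded RI derive $(\star)$, whatever lemmas are postulated. After the usual append function is added, $(\star)$ is derivable.

### 5.1. Local proofs

We first isolate the only feature of the calculus that matters.

**Definition 5.2.** A *local proof* of an equation $e$ consists of:

- a finite set $\mathcal E$ of inductive theorems;
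- a number $\kappa$;
- a set $W$ with a well-founded relation $\sqsupset$;
- for each $w\in W$, a label $(e_w,\gamma_w)$, where $e_w\in\mathcal E$ and $\gamma_w$ is a normal ground substitution respecting $e_w$.

Every normal ground instance of $e$ must occur as a label. Moreover, for each $w$, the two sides of $e_w\gamma_w$ must be connected by at most $\kappa$ steps. Each step, taken in either direction and in any context, is one of the following:

1. a rewrite step;
2. an application of $e_{w'}$, where $w\sqsupset w'$, under a ground substitution $\delta$ such that $\delta{\downarrow}$ agrees with $\gamma_{w'}$ on the variables of $e_{w'}$.

The relation $\sqsupset$ is arbitrary and need not be related to rewriting.

**Proposition 5.3.** Every equation derivable in Bounded RI has a local proof.

*Proof.* Let $E_1,\dots,E_r=\emptyset$ be the successive sets of contexts in the derivation. Let $W$ consist of the triples $(i,c,\gamma)$, where $c\in E_i$ and $\gamma$ is a normal ground substitution respecting $c$. Label such a triple by $\gamma$ and the equation of $c$.

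Let $\mu(c,\gamma)$ be the multiset of the two instantiated bounds. Put $(i,c,\gamma)\sqsupset(i',c',\gamma')$ if
$$\mu(c,\gamma)\succ_{mul}\mu(c',\gamma'),\qquad\text{or}\qquad \mu(c,\gamma)\succeq_{mul}\mu(c',\gamma')\ \text{ and }\ i<i'.$$
This relation is well-founded, since $i\le r$. Normalizing a substitution does not increase $\mu$, because $\succeq$ contains rewriting.

Consider $(i,c,\gamma)$. If $c\in E_{i+1}$, one step using $(i+1,c,\gamma)$ suffices. Otherwise $c$ is processed by the next rule. We extend $\gamma$ arbitrarily to any fresh variables that the rule introduces.

- (Delete). The two sides are identical.
- (Simplify). Use one rewrite step and one application of the new context, which has the same bounds.
- (Context-Symb), (Context-Var). Use one application of a new context for each argument.
- (Case), (Generalize), (Alter). By the definitions of cover set and generalization, the two sides under $\gamma$ are literally an instance of a new context, whose bounds are no larger.
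- (Induct). The new context has the same equation, with its sides as bounds. These are no larger by (B1).
- (Hypothesis), ($\mathcal H$-Delete). The hypothesis was introduced by (Induct), which also produced a context having the sides of the hypothesis as its bounds. By (B2), we may apply that context. For (Hypothesis), we also apply the new context once.

The number of steps is bounded in terms of the derivation alone. Induction along $\sqsupset$ shows that all labelled instances are convertible. Hence the finitely many equations in the derivation are inductive theorems. ∎

The same argument covers the two rules proposed for Unbounded RI in [7, Section 10], whose side conditions are the multiset comparisons just used. Equational induction with explicit hypotheses has the same local form, as do cyclic equational proofs such as those of [11].

### 5.2. Charges

Fix $N\ge1$. The *charge* of a ground list term records how much rotation it applies to lists of length $N$. Write $[m]$ for the number denoted by $m$, and define
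$$\mathit{ch}(\mathsf{nil})=0,\qquad \mathit{ch}(\mathsf{cons}\ a\ u)=\mathit{ch}(\mathsf{snoc}\ a\ u)=\mathit{ch}(u),$$
$$\mathit{ch}(\mathsf{rot}\ m\ u)=\mathit{ch}(u)+\begin{cases}[m]&\text{if }u{\downarrow}\text{ has length }N,\\0&\text{otherwise.}\end{cases}$$
The *spine* of a list term consists of its root and the positions reached from it through list arguments only. For an equation $e$ with sides $s,t$ of type $\mathsf{list}$, the *defect* of an instance is
$$\mathit{def}(e,\delta)=\mathit{ch}(s\delta)-\mathit{ch}(t\delta).$$

**Lemma 5.4.** Replace a subterm $u$ of a ground list term by a convertible term $u'$. The charge changes by $\mathit{ch}(u')-\mathit{ch}(u)$ if the position is on the spine, and is unchanged otherwise. A rewrite step changes the charge by at most $1$.

*Proof.* The numbers and lengths in the definition of charge depend only on normal forms. Convertible ground terms of functional type are partial applications of the same symbol to convertible arguments, none of which is a list. This gives the first claim.

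Among the rules, only the last rule for $\mathsf{rot}$ can change the charge. It preserves the length of the list and lowers the amount of rotation by one. ∎

The key point is that a valid equation can only add or remove whole turns, up to a bounded error.

**Lemma 5.5.** For every inductive theorem $e$ of type $\mathsf{list}$ there is a number $\Delta$ with the following property. For all $N>\Delta$ and all ground $\delta$ respecting $e$, the defect $\mathit{def}(e,\delta)$ equals $\mathit{def}(e,\delta{\downarrow})$ and lies within $\Delta$ of a multiple of $N$.

*Proof.* A variable of functional type with result sort $\mathsf{nat}$ or $\mathsf{list}$ can only be instantiated by a partial application of $\mathsf s$, $\mathsf{len}$, $\mathsf{cons}$, $\mathsf{snoc}$ or $\mathsf{rot}$. Substituting these patterns splits $e$ into finitely many inductive theorems. So we may assume that $e$ has no such variables.

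Terms of theory sorts contain no subterms of sort $\mathsf{nat}$ or $\mathsf{list}$. We may assume that the constraint is satisfiable. Whenever we test the equation below, we fix the theory variables so as to satisfy it.

*The shape of the equation.* Each side is a sequence of insertions and rotations applied to a *base*, which is $\mathsf{nil}$ or a list variable.

Suppose one side has a variable $x$ as its base. Put into $x$ an integer that occurs nowhere else. That integer must occur in the result of the other side, so the other side also has base $x$. Thus the bases always coincide. Comparing lengths shows that both sides have the same number $p$ of insertions.

The charge of the instantiated base cancels in the defect, and all other contributions depend only on normal forms. Hence $\mathit{def}(e,\delta)=\mathit{def}(e,\delta{\downarrow})$.

If the base is $\mathsf{nil}$ and $N>p$, then the defect is $0$. So let the base be $x$, of length $X$. Let $z$ be the tuple consisting of the values of the $\mathsf{nat}$ variables and the lengths of the other list variables.

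For $0\le j\le p$, the total rotation that the left side performs while exactly $j$ insertions have been made has the form
$$c_j+m_jX+\lambda_j(z).$$
Here $c_j,m_j\in\mathbb N$, and $\lambda_j$ is a homogeneous linear form with coefficients in $\mathbb N$. We use primes for the right side.

*Claim: $\lambda_j=\lambda'_j$ for all $j$.* Let $x$ consist of $X$ distinct integers, all different from the inserted ones. Call them *original*, and number them cyclically modulo $X$.

The *position* of a list is the number of its first original element, and is initially $0$. An insertion leaves the position unchanged. It places the new element cyclically in the gap just before that original element.

After $j$ insertions the list has length $X+j$. So the total rotation at that stage is equivalent to a rotation by $c_j-jm_j+\lambda_j(z)$. For fixed $z$ and large $X$, this passes each inserted element at most once. It therefore changes the position by $\lambda_j(z)$, up to an error bounded in terms of $e$.

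Put $\Lambda_i=\lambda_0(z)+\dots+\lambda_{i-1}(z)$. There is a constant $\eta$, depending only on $e$, such that:

- the $i$-th insertion lands in a gap within $\eta$ of $\Lambda_i$;
- the final position is within $\eta$ of $\Lambda_{p+1}$.

The same holds on the right side.

Take all entries of $z$ to be multiples of $2\eta+1$, and take $X$ much larger than $\eta$ and all $\Lambda_i,\Lambda'_i$. The resulting list determines its position and the multiset of gaps holding inserted elements. Both sides give the same list, and all $\Lambda_i,\Lambda_i'$ are multiples of $2\eta+1$. Hence $\Lambda_{p+1}=\Lambda'_{p+1}$, and the multisets $\{\Lambda_1,\dots,\Lambda_p\}$ and $\{\Lambda'_1,\dots,\Lambda'_p\}$ coincide.

Both sequences are nondecreasing, so $\Lambda_i=\Lambda'_i$ for every $i$. The forms $\lambda_j$ and $\lambda'_j$ thus agree on all tuples of multiples of $2\eta+1$. This proves the claim.

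*The defect.* Only rotations at stage $j=N-X$ contribute. If $j\notin\{0,\dots,p\}$, the defect is $0$. Otherwise, by the claim, it equals
$$(c_j-c'_j)+(m_j-m'_j)(N-j).$$
This is within $|c_j-c'_j|+p\,|m_j-m'_j|$ of a multiple of $N$. Choose $\Delta$ to exceed $p$ and all these numbers. ∎

### 5.3. Proof of the barrier

*Proof of the first part of Theorem 5.1.* By Proposition 5.3, it suffices to show that $(\star)$ has no local proof. Suppose it has one. Let $\Delta\ge1$ satisfy Lemma 5.5 for all equations of type $\mathsf{list}$ in $\mathcal E$, and fix $N>(\kappa+1)\Delta$.

We show by induction along $\sqsupset$ that $|\mathit{def}(e_w,\gamma_w)|\le\Delta$ whenever $e_w$ has type $\mathsf{list}$.

Consider the at most $\kappa$ steps justifying $w$. By Lemma 5.4, a rewrite step changes the charge by at most $1$. An application of $e_{w'}$ changes it by $0$ or by $\pm\mathit{def}(e_{w'},\delta)$. By Lemma 5.5 and the induction hypothesis, the latter has absolute value at most $\Delta$. Thus
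$$|\mathit{def}(e_w,\gamma_w)|\le\kappa\Delta<N-\Delta.$$
The defect is within $\Delta$ of a multiple of $N$, so that multiple must be $0$. This completes the induction.

However, the instance of $(\star)$ at a list of length $N$ has defect $N>\Delta$. This is a contradiction. ∎

*Proof of the second part.* Add the rules $\mathsf{app}\ \mathsf{nil}\ y\to y$ and $\mathsf{app}\ (\mathsf{cons}\ a\ x)\ y\to\mathsf{cons}\ a\ (\mathsf{app}\ x\ y)$. Postulate the following standard lemmas, in this order.

1. $\mathsf{snoc}\ a\ (\mathsf{app}\ x\ y)\approx\mathsf{app}\ x\ (\mathsf{snoc}\ a\ y)$
2. $\mathsf{app}\ x\ \mathsf{nil}\approx x$
3. $\mathsf{app}\ (\mathsf{snoc}\ a\ x)\ y\approx\mathsf{app}\ x\ (\mathsf{cons}\ a\ y)$
4. $\mathsf{rot}\ (\mathsf{len}\ x)\ (\mathsf{app}\ x\ y)\approx\mathsf{app}\ y\ x$

Oriented from left to right, these lemmas and the rules decrease in the lexicographic path ordering with $\mathsf{rot}>\mathsf{snoc}>\mathsf{app}>\mathsf{cons}$ and $\mathsf{len}>\mathsf s,\mathsf z$. The resulting rewrite relation, together with the subterm relation, gives a bounding pair as in [7, Section 6.1].

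Each lemma follows by (Induct), a case split on $x$, simplification, and applications of hypotheses from left to right. For lemma 4, the $\mathsf{nil}$ case uses lemma 2, and the $\mathsf{cons}$ case uses lemmas 1, 4 and 3.

The goal still has bounds $\bullet$, so hypotheses may be applied to it in either direction. Lemmas 2 and 4 turn its left side into $\mathsf{rot}\ (\mathsf{len}\ x)\ (\mathsf{app}\ x\ \mathsf{nil})$ and then into $\mathsf{app}\ \mathsf{nil}\ x$. This simplifies to $x$. ∎

So provability in Bounded RI can change when we define a function that neither the goal nor the original rules mention. This remains true even if all well-founded orderings are allowed.

## 6. Conclusion & Future Work

For polynomial programs, equivalence of recursion and iteration can be decided without user guidance, and a computable finite range of input lengths settles it. For general programs, weakening the ordering requirements and searching for lemmas over the given signature cannot suffice. A complete method needs new function symbols or a richer language of hypotheses.

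**Branching.** We do not know whether Theorem 3.1 holds when each letter selects one of finitely many updates. Our proof uses that all words of one length form a single generic word. With branching, a denominator can vanish along one long word without vanishing on its other extensions.

**Complexity.** Our bound is found by search. Effective versions of Lemma 4.2 could give an explicit bound and a practical algorithm.

**Choosing new functions.** The charge argument identifies what the signature lacks in our example: no lemma over it can describe a partial turn in terms of shorter lists. It would be useful to turn such obstructions into suggestions for auxiliary definitions.
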